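\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Time-uniform rates for a regularized conservation law]{Sharp and time-uniform convergence rates for a regularized scalar conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit $\ell\to0$ in the Hamiltonian regularization of a uniformly convex scalar conservation law. Guelmame and Houamed obtained the rate $\ell^{1/(2p)}$ in $L^p(\R)$, on bounded time intervals, for $H^1$ data that have bounded variation and are one-sided Lipschitz. We remove both conditions: for every $H^1$ datum the $L^1$ error is at most $Ct\norm{u_0'}_{L^2}^2\,\ell$, and the $L^p$ error has exact order $\ell^{1/p}$ once a shock has formed. We then give estimates that are uniform on the whole half-line $t\geqslant0$. If a bounded $L^2$ datum is mollified at scale $\ell$, the $L^1$ error never exceeds a constant times its $L^1$ modulus of continuity at that scale. For $BV$ data this is $C\ell\,\mathrm{TV}(u_0)$, with no logarithmic loss. An example shows that this bound fails without mollification.
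\end{abstract}

\maketitle

{\small\noindent{\bf AMS Classification:} 35L65; 35L67; 35Q35.

\noindent{\bf Key words:} Scalar conservation laws; Regularization; Ole\u{\i}nik inequality; Convergence rate; Relative energy.}

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Entropy solutions of
\begin{equation}\label{SCL}\tag{Scl}
\partial_tu+\partial_xf(u)=0
\end{equation}
are built from shocks and rarefactions, and they are naturally studied for data that are merely bounded or of bounded variation. One would therefore like an error estimate for a regularization of \eqref{SCL} to allow jumps of both signs, to have the order of the width of a regularized shock, and to remain valid for all times. We prove such an estimate for a regularization that adds neither diffusion nor dispersion.

\subsection{The equation of interest}
For $\ell>0$, consider
\begin{equation}\label{rS}\tag{rScl}
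\partial_tu^\ell+\partial_xf(u^\ell)+\ell^2\partial_xP^\ell=0,\qquad
P^\ell-\ell^2\partial_x^2P^\ell=\half f''(u^\ell)(\partial_xu^\ell)^2 .
\end{equation}
For $f(u)=u^2/2$ this equation was proposed by Guelmame, Junca, Clamond and Pego \cite{GJCP}, after a shallow-water model of Clamond and Dutykh \cite{CD}. For uniformly convex fluxes, Guelmame \cite{G24} constructed global dissipative solutions for all $u_0\in H^1(\R)$. He proved their local convergence to the entropy solution under the further assumptions
\begin{equation}\label{old}
u_0'\in L^1(\R),\qquad \sup u_0'<\infty .
\end{equation}
The closest work to ours is that of Guelmame and Houamed \cite[Theorem 2.3]{GH}. Under \eqref{old}, and for solutions obtained by vanishing viscosity, they showed that
\begin{equation}\label{oldrate}
\norm{u^\ell-u}_{L^\infty([0,T];L^p(\R))}\leqslant C_T\,\ell^{\frac1{2p}},\qquad 1\leqslant p<\infty .
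\end{equation}
Their proof uses a bound on the total variation that grows like a power of $1+T\sup u_0'$. Here we drop \eqref{old}, find the exact exponent, and obtain estimates that do not depend on $T$. The results hold however the solution is constructed.

\subsection{Related results}
For the viscous approximation of \eqref{SCL} with $BV$ data, Kuznetsov's $L^1$ estimate \cite{Ku} has order $\sqrt{\varepsilon t}$. For convex fluxes and piecewise smooth solutions, Tang and Teng \cite{TT} obtained $\varepsilon|\log\varepsilon|$, the logarithm being due to centered rarefactions and to shock formation. Estimating the primitive of the error under a one-sided Lipschitz bound goes back to Nessyahu and Tadmor \cite{NT}. The extension of that theory to initial rarefactions by Nessyahu and Tassa \cite{NTa} also loses a logarithm. Theorem \ref{thm:B} shows that \eqref{rS} has no such loss.

The Camassa--Holm equation resembles \eqref{rS} but behaves differently: its solutions need not converge to the entropy solution \cite{G26}. That recent paper quotes \eqref{oldrate} as the known rate for \eqref{rS}.

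\subsection{Outline}
Section \ref{sec:main} states the results. Section \ref{sec:unif} derives uniform bounds along characteristics. Section \ref{sec:conv} proves the error estimates, and Section \ref{sec:opt} their optimality. Three elementary inequalities are collected in the appendix.

\section{Preliminaries and Main results}\label{sec:main}

As in \cite{GH}, we assume throughout that
\begin{equation}\label{flux}
f\in C^4(\R),\qquad 0<c_1\leqslant f''\leqslant c_2<\infty .
\end{equation}

\begin{definition}\label{def}
An \emph{admissible solution} with datum $u_0\in H^1(\R)$ is a distributional solution $u^\ell\in L^\infty(\R^+;H^1)\cap C([0,\infty)\times\R)$ of \eqref{rS} which is right continuous in time with values in $H^1$, equals $u_0$ at $t=0$, and satisfies $\partial_xu^\ell\leqslant 2/(c_1t)$ almost everywhere.
\end{definition}

By continuity, the $H^1$ bound and the last inequality hold at every positive time. Forward time translates of admissible solutions are admissible.

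\begin{thm}[{\cite[Theorem 3.2]{G24}, \cite[Theorem 2.2]{GH}}]
For every $u_0\in H^1(\R)$ and $\ell>0$ there is an admissible solution. The dissipative solutions considered in \cite{G24,GH} are admissible.
\end{thm}

We write $u(t)=\cS_tu_0$ for the entropy solution of \eqref{SCL} and use the following classical facts \cite{Kr,Da}. The semigroup $\cS_t$ contracts $L^1$ distances and does not increase the $L^2$ norm, the $L^\infty$ norm or the total variation. If $U_0'=u_0$, then $u=\partial_xU$ and $\partial_tU=-f(u)$, where
\begin{equation}\label{HL}
U(t,x)=\min_y\Big\{U_0(y)+tf^*\Big(\frac{x-y}t\Big)\Big\}
\end{equation}
and $f^*$ is the Legendre transform. The point $x-tf'(u(t,x))$ is a minimizer in \eqref{HL} and is nondecreasing in $x$. In particular $\partial_xu\leqslant1/(c_1t)$.

For $u_0\in H^1(\R)\setminus\{0\}$, the breaking time
\[
T_*=\sup\{t\geqslant0:\ y\mapsto y+tf'(u_0(y))\text{ is nondecreasing}\}
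\]
is finite. Our first result covers the whole energy space.

\begin{thm}\label{thm:A}
Let $u_0\in H^1(\R)$, let $u^\ell$ be any admissible solution with datum $u_0$, and let $u(t)=\cS_tu_0$. There is a constant $C$, depending only on $c_2/c_1$, such that
\begin{equation}\label{A1}
\norm{u^\ell(t)-u(t)}_{L^1(\R)}\leqslant C\,c_2\,t\,\norm{u_0'}_{L^2(\R)}^2\,\ell\qquad\text{for all }t,\ell>0 .
\end{equation}
Moreover, the following hold for all $\ell\in(0,1]$ and $p\in[1,\infty)$, with constants $C',\gamma>0$ independent of $\ell$ and $p$.
\begin{enumerate}
\item For every $T>0$, $\ \sup_{t\leqslant T}\norm{u^\ell(t)-u(t)}_{L^p(\R)}\leqslant C'\ell^{1/p}$.
\item If $u_0$ has compact support, then (1) also holds for $T=\infty$.
\item If $u_0\neq0$ and $T>T_*$, then $\sup_{t\leqslant T}\norm{u^\ell(t)-u(t)}_{L^p(\R)}\geqslant\gamma\,\ell^{1/p}$.
\end{enumerate}
\end{thm}

A discontinuous datum has to be smoothed before it is inserted in \eqref{rS}. Fix $0\leqslant\varphi\in C_c^\infty(-1,1)$ with integral one, and put
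\[
\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell),\qquad
\mathfrak m(\ell)=\sup_{|z|\leqslant\ell}\norm{u_0(\cdot+z)-u_0}_{L^1(\R)} .
\]

\begin{thm}\label{thm:B}
Let $u_0\in L^2(\R)\cap L^\infty(\R)$, let $u^\ell$ be any admissible solution with datum $\varphi_\ell*u_0$, and let $u(t)=\cS_tu_0$. Then, for all $\ell>0$ and $p\in[1,\infty)$,
\[
\sup_{t\geqslant0}\norm{u^\ell(t)-u(t)}_{L^p(\R)}\leqslant C\,\mathfrak m(\ell)^{1/p},
\]
where $C$ depends only on $f$, $\varphi$ and an upper bound for $\norm{u_0}_{L^\infty}$. In particular, if $u_0\in BV(\R)$,
\begin{equation}\label{B1}
\sup_{t\geqslant0}\norm{u^\ell(t)-u(t)}_{L^1(\R)}\leqslant C\,\ell\,\mathrm{TV}(u_0).
\end{equation}
\end{thm}

\begin{rem}
The convergence is thus uniform in time for every $u_0\in L^1\cap L^\infty$. Its rate is $\ell^{s/p}$ if, in addition, $u_0\in B^s_{1,\infty}$ with $0<s<1$. For a $BV$ datum with a jump, the order $\ell^{1/p}$ is already attained at $t=0$. The constant in Theorem \ref{thm:B} involves a local bound on $f'''$; we do not know whether this is necessary.
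\end{rem}

It is natural to ask whether \eqref{B1} holds for unmollified $H^1$ data. It does not, even under \eqref{old}.

\begin{pro}\label{pro:ex}
Let $\ell=1$. There are $\gamma>0$, times $t_n\to\infty$ and data $u_0^n$ with
\[
\norm{u_0^n}_{H^1}\leqslant2,\qquad\norm{\partial_xu_0^n}_{L^1}=2,\qquad\partial_xu_0^n\leqslant1,
\]
such that every admissible solution $v^n$ with datum $u_0^n$ satisfies $\norm{v^n(t_n)-\cS_{t_n}u_0^n}_{L^1}\geqslant\gamma t_n$.
\end{pro}

In particular, the linear growth in $t$ in \eqref{A1} cannot be improved.

\subsection*{Methodology and idea of the proof}
Along a characteristic the slope solves a Riccati equation with forcing $-P^\ell$. The time integral of $P^\ell$ is therefore bounded by the decrease of the slope. This integral controls both the primitive of $u-u^\ell$ and the flux of $|u-u^\ell|$ across the characteristic. We deduce that the error created between the times $T/2$ and $T$ is $O(\ell T\norm{u_0'}_{L^2}^2)$, and \eqref{A1} follows by summing a geometric series.

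For $BV$ data such a summation loses a logarithm, because a rarefaction is equally steep, relative to $1/t$, on all dyadic time intervals. We follow instead each initial cell of length $\ell$. If the cell expands, a relative energy estimate shows that $u^\ell$ approaches a centered fan in it. The entropy solution crosses that fan at most once, so it can be compared with $u^\ell$ through the primitives.

Several tools are borrowed. The description by characteristics follows Dafermos \cite{D06,D11} and Bressan and Constantin \cite{BC}. The kernel inequality $\ell|\partial_xP^\ell|\leqslant P^\ell$ is of the type used in wave-breaking criteria, see \cite{BrC}. Lemma \ref{lem:S} adapts the total variation estimate of \cite[Lemma 3.2]{GH}, with the smoothing parameter kept equal to $1/T$. The relative energy method is due to Dafermos and DiPerna, see \cite{Da}.

\subsubsection*{Notations}
We write $a_\pm=\max(\pm a,0)$, and $A\lesssim B$ if $A\leqslant CB$ with $C$ depending only on $c_2/c_1$. A dot denotes differentiation along a characteristic.

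\section{Uniform estimates}\label{sec:unif}

The function $v(t,x)=u^\ell\big(\ell t/c_2,\ \ell x+f'(0)\ell t/c_2\big)$ is an admissible solution with $\ell=1$ for the flux $(f(z)-f(0)-f'(0)z)/c_2$. This change of variables divides $L^1$ norms by $\ell$, multiplies $\norm{u_0'}_{L^2}^2$ by $\ell$, and preserves $L^\infty$ norms and total variations. Unless otherwise stated, we therefore assume that
\[
\ell=1,\qquad f(0)=f'(0)=0,\qquad c\leqslant f''\leqslant1,\qquad c=c_1/c_2 .
\]
We set $q=\partial_xv$, $h=f''(v)$ and $E=\norm{u_0'}_{L^2}^2$. Then $q\leqslant2/(ct)$, and the function $P=\frac14\mathrm e^{-|\cdot|}*(hq^2)$ is bounded. At each time it satisfies
\begin{gather}
|\partial_xP|\leqslant P,\qquad \partial_x^2P=P-\half hq^2,\qquad\int_\R P\ud x=\half\int_\R hq^2\ud x,\label{P1}\\
P(x)\leqslant \mathrm e^{|x-y|}P(y),\qquad \int_{x-D}^{x+D}q^2\ud y\leqslant\frac{4\mathrm e^D}{c}P(x).\label{P2}
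\end{gather}

\subsection{Characteristics}

\begin{lem}\label{lem:char}
Let $t_0\geqslant0$ and assume that $q\leqslant M$ for $t\geqslant t_0$, with $0\leqslant M<\infty$; this is automatic if $t_0>0$. The problem $\dot X=f'(v(t,X))$, $X(t_0)=\xi$, has a unique solution $X(t,\xi)$ for $t\geqslant t_0$. The map $X(t,\cdot)$ is Lipschitz, nondecreasing and onto, and along every characteristic
\begin{equation}\label{vdot}
\dot v=-\partial_xP .
\end{equation}
For almost every $\xi$ there are $t^*(\xi)\in(t_0,\infty]$ and locally absolutely continuous functions $J>0$ and $Q\leqslant2/(ct)$ on $[t_0,t^*)$ such that
\begin{equation}\label{ric}
\dot J=hQJ,\qquad\dot Q=-\half hQ^2-P,\qquad J(t_0)=1,\qquad Q(t_0)=q(t_0,\xi),
\end{equation}
and $J\to0$ at $t^*$ if $t^*<\infty$. For each $t$ and almost every $\xi$, we have $\partial_\xi X=J$ and $q(t,X)=Q$ if $t<t^*(\xi)$, and $\partial_\xi X=0$ otherwise.
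\end{lem}

\begin{proof}
The field $f'(v)$ is bounded and continuous, and $\partial_xf'(v)\leqslant M$. This gives existence, forward uniqueness and the properties of $X(t,\cdot)$. Along a characteristic, the equation yields
\[
\frac{\mathrm d}{\mathrm dt}\int_X^{X+\varepsilon}v\ud x=-\Big[f(v)-\dot Xv\Big]_{X}^{X+\varepsilon}-\int_X^{X+\varepsilon}\partial_xP\ud x .
\]
By Taylor's formula the bracket lies between $0$ and $\frac\varepsilon2\int_X^{X+\varepsilon}q^2\ud x$. Dividing by $\varepsilon$, integrating in time and letting $\varepsilon\to0$, we get \eqref{vdot} by dominated convergence.

Fix Borel representatives of $\partial_\xi X$ and of $q$, the latter obeying its upper bounds everywhere. Define
\[
J=1+\int_{t_0}^t(hq)(s,X)\,\partial_\xi X\ud s,\qquad
N=q(t_0,\xi)+\int_{t_0}^t(\half hq^2-P)(s,X)\,\partial_\xi X\ud s .
\]
The substitution rule $\mathrm dx=\partial_\xi X\ud\xi$ is valid for nondecreasing Lipschitz maps. It shows that the integrands are locally integrable in $(s,\xi)$, so $J$ and $N$ are locally absolutely continuous in $t$ for almost every $\xi$.

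Integrate $\dot X=f'(v)$ and \eqref{vdot} in time, subtract the results for two labels, and use the substitution rule and \eqref{P1}. We find that $J=\partial_\xi X$ and $N=q(t,X)J$ for each $t$ and almost every $\xi$. By Fubini's theorem, for almost every $\xi$ these identities hold for almost every $t$. Hence $J\geqslant0$ and $\dot J=hN\leqslant MJ$, so $J$ stays zero after its first zero $t^*$. Before $t^*$, the quotient $Q=N/J$ satisfies \eqref{ric} and $Q\leqslant 2/(ct)$.
\end{proof}

We use the lemma in two ways. First, at a fixed time $t$, almost every $x$ equals $X(t,\xi)$ for a unique label $\xi$, which satisfies \eqref{ric}, $t<t^*(\xi)$ and $q(t,x)=Q(t)$. We call such $x$ \emph{regular}. Along its backward characteristic $Q$ is nonincreasing, and by \eqref{P1},
\begin{equation}\label{key}
|v(t,X(t))-v(s,X(s))|\leqslant\int_s^tP(\sigma,X(\sigma))\ud\sigma\leqslant Q(s)-Q(t),\qquad t_0\leqslant s\leqslant t .
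\end{equation}

Second, let $\Phi(t,x,v,q)\geqslant0$ be of class $C^1$, and put $\cD\Phi=\dot\Phi+hq\Phi$, where $\dot\Phi$ is computed from \eqref{vdot} and \eqref{ric}. The function $\Phi J$ has derivative $J\cD\Phi$ before $t^*$, is nonnegative, and is replaced by zero afterwards. Hence, between two characteristics $X_1\leqslant X_2$ (we allow $X_1=-\infty$ and $X_2=+\infty$),
\begin{equation}\label{transp}
\int_{X_1(t)}^{X_2(t)}\Phi\ud x\leqslant\int_{X_1(s)}^{X_2(s)}\Phi\ud x+\int_s^t\int_{X_1(\sigma)}^{X_2(\sigma)}\cD\Phi\ud x\ud\sigma ,
\end{equation}
provided that $\cD\Phi$ is integrable or nonpositive.

\subsection{Bounds in the energy space}

\begin{lem}\label{lem:plus}
For $M\geqslant0$ and $t\geqslant0$, $\norm{(q(t)-M)_+}_{L^2}\leqslant\norm{(u_0'-M)_+}_{L^2}$. If $u_0'\leqslant0$ outside $[-L,L]$ and $|f'(v)|\leqslant\Lambda$ up to time $t$, then $q(t)\leqslant0$ outside $[-L-\Lambda t,L+\Lambda t]$.
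\end{lem}

\begin{proof}
We have $\cD(q-M)_+^2=-(q-M)_+(Mhq+2P)\leqslant0$. Apply \eqref{transp} from a time $s>0$, either on $\R$ or, with $M=0$, on the outer half-lines bounded by the characteristics issued from $(s,\pm L)$. Then let $s\to0$, using the right continuity in $H^1$.
\end{proof}

\begin{lem}\label{lem:S}
Let $T>0$ and $\lambda=1/T$. Put $S(q)=q^2/(2\lambda)$ for $|q|\leqslant\lambda$, and $S(q)=|q|-\lambda/2$ otherwise. Then $|q|\leqslant S(q)+\lambda/2$, and
\[
\sup_{t\leqslant T}\int_\R S(q)\ud x+\int_0^T\!\!\int_\R P\,\mathbf 1_{\{q\geqslant-\lambda/2\}}\ud x\ud t\lesssim TE .
\]
\end{lem}

\begin{proof}
We have $\cD S=h(qS-q^2S')+S'(\half hq^2-P)$, which is integrable. By \eqref{P1}, we may replace $S'$ by $1+S'\geqslant0$ in the last term after integration in $x$. Checking each range of $q$ gives
\[
qS-q^2S'\leqslant\lambda S,\qquad\half q^2(1+S')\leqslant q_+^2+\lambda S .
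\]
Let $\Sigma=\int_\R S(q)\ud x$. By \eqref{transp} and Lemma \ref{lem:plus}, for $0<s<t\leqslant T$,
\[
\Sigma(t)+\int_s^t\!\!\int_\R(1+S')P\ud x\ud\sigma\leqslant\frac T2\norm{q(s)}_{L^2}^2+\int_s^t(2\lambda\Sigma+E)\ud\sigma .
\]
Let $s\to0$ and apply Gr\"onwall's lemma. It remains to note that $1+S'\geqslant\half$ for $q\geqslant-\lambda/2$.
\end{proof}

\subsection{Bounds that are uniform in time}\label{sec:cells}
Set
\[
a_j=\norm{(u_0')_+}_{L^\infty(j,j+1)},\qquad\cA=\sum_{j\in\mathbb Z}a_j,\qquad B=\norm{u_0}_{L^\infty}+\sup_ja_j,
\]
and assume that $\cA<\infty$. By Lemma \ref{lem:plus} we may take $t_0=0$ in Lemma \ref{lem:char}. The intervals $K_j(t)=[X(t,j),X(t,j+1)]$ cover $\R$ and have disjoint interiors. Along the backward characteristic from a regular point of $K_j(t)$,
\begin{equation}\label{cell}
Q(s)\leqslant\min\Big(a_j,\frac2{cs}\Big),\qquad\int_0^tP\ud s\leqslant a_j-Q(t).
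\end{equation}
Suppose that two such characteristics $X_1<X_2$ have $Q(t)\geqslant-a_j$. By \eqref{key}, $v$ varies by at most $2a_j$ along each of them. Since $v(0,X_2)-v(0,X_1)\leqslant a_j$, we get $\dot X_2-\dot X_1\leqslant5a_j$, and so
\begin{equation}\label{width}
X_2(s)-X_1(s)\leqslant1+5a_js,\qquad0\leqslant s\leqslant t .
\end{equation}

\begin{lem}\label{lem:TV}
For all $t\geqslant0$, $\norm{q(t)}_{L^1}\leqslant(2+20/c)\cA$ and $\norm{v(t)}_{L^\infty}\leqslant B$.
\end{lem}

\begin{proof}
By \eqref{width}, the set $K_j(t)\cap\{q>0\}$ has measure at most $1+5a_jt$. Then \eqref{cell} gives $\int_{K_j(t)}q_+\ud x\leqslant(1+10/c)a_j$. Since $v(t)$ vanishes at infinity, $\norm{q}_{L^1}=2\norm{q_+}_{L^1}$, and the first bound follows. By \eqref{key} and \eqref{cell}, $|v|\leqslant B$ almost everywhere on $\{q>0\}$. Lemma \ref{lem:app}(3) extends this bound to $\R$.
\end{proof}

\section{Decay estimates and Convergence}\label{sec:conv}

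\subsection{Local comparison with the entropy solution}
Fix $t_0\geqslant0$, let $u(t)=\cS_{t-t_0}v(t_0)$, and define
\begin{equation}\label{Z}
Z(t,x)=\int_{t_0}^t\big(P+f(v)-f(u)\big)\ud s .
\end{equation}
Then $Z(t)\in L^1(\R)$ and $\partial_xZ=u-v$. We use the Lipschitz representative of $Z$. With $R=f(u)-f(v)-f'(v)(u-v)\geqslant0$, we have
\begin{gather}
\partial_tZ+f'(v)\partial_xZ+R=P,\label{Zeq}\\
\partial_t|u-v|+\partial_x\big(f'(v)|u-v|+\operatorname{sign}(u-v)R\big)\leqslant P.\label{Kato}
\end{gather}
Indeed, $v\in H^1_{\mathrm{loc}}$ in $(t,x)$, so $v$ is an entropy solution of \eqref{SCL} with the source $-\partial_xP$. Thus \eqref{Kato} is Kruzhkov's inequality \cite{Kr} combined with $|\partial_xP|\leqslant P$. In particular,
\begin{equation}\label{crude}
\norm{u(t)-v(t)}_{L^1}\leqslant\half\int_{t_0}^t\norm{q(s)}_{L^2}^2\ud s .
\end{equation}

\begin{lem}\label{lem:tube}
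Let $T>t_0$. For a characteristic $X$ of $v$, put $\Pi=\int_{t_0}^TP(s,X(s))\ud s$. Then
\begin{equation}\label{ZPi}
0\leqslant Z(T,X(T))\leqslant\Pi .
\end{equation}
If two characteristics satisfy $0\leqslant X_2-X_1\leqslant D$ on $[t_0,T]$, then
\begin{equation}\label{tube}
\int_{X_1(T)}^{X_2(T)}|u-v|(T,x)\ud x\leqslant \mathrm e^D(\Pi_1+\Pi_2).
\end{equation}
\end{lem}

\begin{proof}
Let $U$ be the function \eqref{HL} associated with $u$, and let $V=U-Z$. Then $V$ is Lipschitz and $\partial_tV+f(\partial_xV)=-P\leqslant0$. By convexity, the mollifications of $V$ satisfy the same inequality. Differentiating them along segments and passing to the limit gives
\[
V(t,x)\leqslant V(t_0,y)+(t-t_0)f^*\Big(\frac{x-y}{t-t_0}\Big)\qquad\text{for all }y.
\]
Hence $V\leqslant U$, that is, $Z\geqslant0$.

Integrate \eqref{Zeq} over the strip $\Omega_\varepsilon$ of width $\varepsilon$ adjacent to $X$, on either side, and divide by $\varepsilon$. Since $f'(v)-\dot X\to0$ uniformly on $\Omega_\varepsilon$, we obtain
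\begin{equation}\label{strip}
Z(T,X(T))+\lim_{\varepsilon\to0}\frac1\varepsilon\iint_{\Omega_\varepsilon}R\ud x\ud s=\Pi .
\end{equation}
This proves \eqref{ZPi}, and shows that the limit in \eqref{strip} is at most $\Pi$.

Now test \eqref{Kato} with the function that equals $1$ on $[X_1,X_2]$, vanishes outside $[X_1-\varepsilon,X_2+\varepsilon]$ and is affine in $x$ in between. As $\varepsilon\to0$, the two strips contribute at most $\Pi_1+\Pi_2$, by \eqref{strip}. By \eqref{P2}, the source contributes at most $(\mathrm e^D-1)\Pi_1$.
\end{proof}

The next lemma will be used on long intervals.

\begin{lem}\label{lem:fan}
Let $t_0=0$, $T>0$, $x_0\in\R$ and $\bar u(x)=(f')^{-1}((x-x_0)/T)$. On every bounded interval $K$, at time $T$,
\[
\int_K|u-v|\ud x\leqslant2\sup_KZ+2\int_K|v-\bar u|\ud x .
\]
\end{lem}

\begin{proof}
The function $T(f'(\bar u)-f'(u))=x-Tf'(u)-x_0$ is nondecreasing. So $K$ splits into at most two intervals $K'$ on which $u-\bar u$ has a constant sign. On each of them, since $Z\geqslant0$,
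\[
\int_{K'}|u-\bar u|\ud x=\Big|\int_{K'}(\partial_xZ+v-\bar u)\ud x\Big|\leqslant\sup_KZ+\int_{K'}|v-\bar u|\ud x .
\]
Add these inequalities and use the triangle inequality.
\end{proof}

\subsection{The error on a dyadic time interval}

\begin{pro}\label{pro:step}
For every $T>0$, $\ \norm{v(T)-\cS_{T/2}v(T/2)}_{L^1}\lesssim TE$.
\end{pro}

\begin{proof}
Take $t_0=T/2$, and let $\lambda$ and $S$ be as in Lemma \ref{lem:S}. For a regular point $x$ at time $T$, let $\Pi(x)$ be the integral of $P$ over $[T/2,T]$ along its backward characteristic.

\smallskip\noindent\textbf{Step 1. An integral bound.}
By \eqref{key}, the times at which $Q<-\lambda/2$ contribute at most $(-\lambda/2-q(T,x))_+\leqslant S(q(T,x))$ to $\Pi(x)$. Moreover, $\dot J\leqslant2J/(ct)$ gives $J(T)\leqslant2^{2/c}J(s)$ for $s\in[T/2,T]$. Changing variables and using Lemma \ref{lem:S}, we get
\[
\int_\R\Pi\ud x\leqslant\int_\R S(q(T))\ud x+2^{2/c}\int_{T/2}^T\int_\R P\,\mathbf 1_{\{q\geqslant-\lambda/2\}}\ud x\ud s\lesssim TE .
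\]

\smallskip\noindent\textbf{Step 2. A partition.}
For $n\in\mathbb Z$, choose a regular point $x_n\in(2n,2n+1)$ with $\Pi(x_n)\leqslant\int_{2n}^{2n+1}\Pi\ud x$. Put
\[
I_n=(x_n,x_{n+1}),\qquad m_n=\int_{2n-1}^{2n+4}\big(\Pi+S(q(T))\big)\ud x .
\]
Then $\sum_nm_n\lesssim TE$ and $\Pi(x_n)+\Pi(x_{n+1})\leqslant m_n$. It suffices to show that $\int_{I_n}|u-v|(T)\ud x\lesssim m_n$.

Suppose that $m_n\geqslant\lambda$. At time $T$ we have $0\leqslant Z\leqslant\Pi$ and $\partial_x^2Z=\partial_xu-q\leqslant2\lambda/c+|q|$. Lemma \ref{lem:app}(2) and $|q|\leqslant S(q)+\lambda/2$ give $\int_{I_n}|\partial_xZ|\ud x\lesssim m_n+\lambda\leqslant2m_n$.

Suppose that $m_n<\lambda$. By \eqref{key}, on $[T/2,T]$ the speeds of the backward characteristics from $x_n$ and $x_{n+1}$ differ by at most
\[
\int_{I_n}|q(T)|\ud x+\Pi(x_n)+\Pi(x_{n+1})\leqslant2m_n+\tfrac32\lambda\leqslant4\lambda .
\]
Their distance is thus at most $5$, and \eqref{tube} gives the bound $\mathrm e^5m_n$.
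\end{proof}

\subsection{Decay towards a centered fan}
We return to the setting of Section \ref{sec:cells}. The following estimate is the reason why no logarithm appears in \eqref{B1}.

\begin{pro}\label{pro:fan}
Let $Ta_j\geqslant1$ and $\bar u(t,x)=(f')^{-1}((x-j)/t)$. Then
\[
\int_{K_j(T)}|v-\bar u|(T,x)\ud x\leqslant C_B\Big(a_j+\int_{K_j(T)}q_-(T,x)\ud x\Big),
\]
where $C_B$ depends only on $f$ and an upper bound for $B$. If $f$ is quadratic, $C_B$ is an absolute constant.
\end{pro}

\begin{proof}
Write $a=a_j$, $w=v-\bar u$ and $\omega=tf'(v)-(x-j)$. Then $ct|w|\leqslant|\omega|$.

\smallskip\noindent\textbf{Step 1. Reduction to a region between two characteristics.}
Along the backward characteristic from a regular point of $K_j(t)$, we have $|\omega(0)|\leqslant1$ and $\dot\omega=-sh\,\partial_xP$. By \eqref{cell}, $Q(s)\leqslant\frac2ca^{1/4}s^{-3/4}$. Hence \eqref{key} gives
\begin{equation}\label{omega}
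|\omega(t)|\leqslant1+\int_0^t\!\!\int_s^tP\ud\sigma\ud s\leqslant1+\frac8c(at)^{1/4}+t\,Q_-(t).
\end{equation}
Let $\beta=a^{1/4}T^{-3/4}\leqslant a$, and let $\Gamma$ be the set of regular points of $K_j(T)$ where $q(T)\geqslant-\beta$. At the other regular points, $1\leqslant(aT)^{1/4}\leqslant Tq_-$, so \eqref{omega} gives $|w|\lesssim q_-$. It therefore suffices to prove that
\begin{equation}\label{goal}
\int_{x_1}^{x_2}|w(T,x)|\ud x\leqslant C_B\,a\qquad\text{for all }x_1<x_2\text{ in }\Gamma .
\end{equation}

\smallskip\noindent\textbf{Step 2. Pointwise bounds.}
Let $X_1<X_2$ be the backward characteristics from $x_1$ and $x_2$. On both, $Q(t)\geqslant-\beta\geqslant-a^{1/4}t^{-3/4}$ for $t\leqslant T$. Thus \eqref{width} holds up to time $T$, and
\begin{equation}\label{bdry}
\int_0^TP(s,X_i)\ud s\leqslant2a,\qquad\int_t^TP(s,X_i)\ud s\lesssim a(at)^{-3/4}.
\end{equation}
Let $1/(2a)\leqslant t\leqslant T$. By \eqref{omega}, $|\omega|\lesssim(at)^{1/4}$ at $X_1(t)$ and $X_2(t)$, and at almost every intermediate point where $q>0$. Since $\partial_x\omega=thq-1$ is positive only where $q>0$, Lemma \ref{lem:app}(3) gives
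\begin{equation}\label{wsup}
|w|+t^{-1}\lesssim a(at)^{-3/4}\qquad\text{on }[X_1(t),X_2(t)] .
\end{equation}
In this region $|v|+|\bar u|\lesssim B$, by Lemma \ref{lem:TV}. Let $\kappa$ be the maximum of $|f'''|$ on the corresponding interval of values.

\smallskip\noindent\textbf{Step 3. The relative energy identity.}
Put
\[
\bar h=f''(\bar u),\quad\bar q=\partial_x\bar u=\frac1{t\bar h},\quad\bar P=\half\bar h\bar q^2,\quad r=q-\bar q,\quad\eta=\half(w^2+r^2).
\]
Since $\bar u$ is a smooth solution of \eqref{SCL}, along a characteristic of $v$ we have
\begin{align*}
\dot w&=-\partial_xP-(f'(v)-f'(\bar u))\bar q,\\
\dot r&=-\half hq^2-P+\bar h\bar q^2-(f'(v)-f'(\bar u))\partial_x\bar q .
\end{align*}
Introduce
\begin{gather*}
\Psi=\half\int_{\bar u}^vf''(z)(z-\bar u)^2\ud z,\qquad H=f(v)-f(\bar u)-f'(\bar u)w,\\
\rho=\half(h-\bar h)\bar q^2+(f'(v)-f'(\bar u))\partial_x\bar q .
\end{gather*}
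Then $\partial_x\Psi=\half hqw^2-\bar q\,\big(w(f'(v)-f'(\bar u))-H\big)$, and therefore
\[
\cD(\half w^2)=\partial_x\Psi-\bar qH-w\,\partial_xP,\qquad
\cD(\half r^2)=-\half h\bar qr^2-r(P-\bar P)-r\rho .
\]
As $r=\partial_xw$, the sum of these identities reads
\begin{equation}\label{rel}
\cD\eta=\partial_xF-\bar q\,(H+\half hr^2)-w\,\partial_x\bar P-r\rho,\qquad F=\Psi-w(P-\bar P).
\end{equation}
No cubic power of $q$ remains, so the right-hand side is integrable in the region of Step 2. There we also have
\[
\bar q\,(H+\half hr^2)\geqslant\Big(1-\frac{\kappa|w|}c\Big)\frac\eta t,\qquad|\partial_x\bar P|\lesssim\frac\kappa{t^3},\qquad|\rho|\lesssim\frac{\kappa|w|}{t^2}.
\]
The term $-\eta/t$ is exactly compensated by the weight $t$:
\begin{equation}\label{weighted}
\cD(t\eta)-t\,\partial_xF\lesssim\kappa\,(|w|+t^{-1})\,\eta+\kappa\,t^{-2}|w| .
\end{equation}

\smallskip\noindent\textbf{Step 4. Integration.}
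Let $\cE(t)=t\int_{X_1(t)}^{X_2(t)}\eta\ud x$. By \eqref{bdry}, there is $s_0\in[1/(2a),1/a]$ with $P(s_0,X_1(s_0))\leqslant4a^2$. Since $X_2(s_0)-X_1(s_0)\leqslant6$, the bounds \eqref{P2} and \eqref{wsup} give $\cE(s_0)\lesssim a$.

On each $X_i$, \eqref{wsup} and $|\Psi|\leqslant|w|^3$ give
\[
t|F|\lesssim a^2(at)^{-5/4}+(at)^{1/4}t^{-2}+(at)^{1/4}P .
\]
The integrals of the first two terms over $[s_0,T]$ are $\lesssim a$. For the third, split the interval at the times $2^ks_0$. By \eqref{bdry}, its integral is $\lesssim a\sum_{k\geqslant0}2^{k/4}2^{-3k/4}\lesssim a$. Next, \eqref{width} and \eqref{wsup} give
\[
\int_{s_0}^T\!\int_{X_1}^{X_2}\kappa t^{-2}|w|\ud x\ud t\lesssim\kappa a^2\int_{s_0}^\infty(at)^{-3/4}\frac{\mathrm dt}t\lesssim\kappa a^2 .
\]
Inserting these bounds and \eqref{weighted} in \eqref{transp}, we obtain, for $s_0\leqslant t\leqslant T$,
\[
\cE(t)\lesssim a(1+\kappa a)+\kappa a\int_{s_0}^t(as)^{-3/4}\cE(s)\frac{\mathrm ds}s .
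\]
Gr\"onwall's lemma yields $\cE(T)\lesssim a\,\mathrm e^{C\kappa a}$, with $C$ depending only on $c$. Finally, by \eqref{width} and the Cauchy--Schwarz inequality,
\[
\int_{x_1}^{x_2}|w(T,x)|\ud x\leqslant(6aT)^{1/2}\Big(\frac{2\cE(T)}T\Big)^{1/2}\lesssim a\,\mathrm e^{C\kappa B}.
\]
This is \eqref{goal}. For a quadratic flux we may take $c=1$ and $\kappa=0$.
\end{proof}

\subsection{Proof of the upper bounds}
The time-uniform statements follow from the next theorem, which we state in the original variables.

\begin{thm}\label{thm:gen}
Let $\ell>0$ and $u_0\in H^1(\R)$, and put
\[
\cA_\ell=\ell\sum_{j\in\mathbb Z}\norm{(u_0')_+}_{L^\infty(j\ell,(j+1)\ell)},\qquad B_\ell=\norm{u_0}_{L^\infty}+\ell\norm{(u_0')_+}_{L^\infty}.
\]
If $\cA_\ell<\infty$, every admissible solution with datum $u_0$ satisfies, for all $t\geqslant0$,
\[
\norm{u^\ell(t)}_{L^\infty}\leqslant B_\ell,\qquad\norm{\partial_xu^\ell(t)}_{L^1}\lesssim\cA_\ell,\qquad\norm{u^\ell(t)-\cS_tu_0}_{L^1}\leqslant C\ell\cA_\ell .
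\]
The constant $C$ depends only on $f$ and an upper bound for $B_\ell$, and is absolute if $f$ is quadratic.
\end{thm}

\begin{proof}
After the normalization, $\cA_\ell$ and $B_\ell$ become $\cA$ and $B$, so the first two bounds are Lemma \ref{lem:TV}. Take $t_0=0$ and work at a fixed time $T>0$, writing $K_j=K_j(T)$. The measure $\mu=|\partial_xu|+|q|\ud x$ dominates $|\partial_x^2Z|$ and has mass $\lesssim\cA$. By \eqref{ZPi} and \eqref{cell},
\begin{equation}\label{Zcell}
0\leqslant Z\leqslant a_j+q_-\qquad\text{almost everywhere on }K_j .
\end{equation}

\smallskip\noindent\textbf{Step 1. Long cells.}
If $Ta_j\geqslant1$, let $K_j'$ be the union of the intervals $[n,n+1]$, $n\in\mathbb Z$, contained in $K_j$. Otherwise let $K_j'=\emptyset$. Suppose that $K_j'\neq\emptyset$. Lemma \ref{lem:app}(1), applied on each of these unit intervals, and \eqref{Zcell} give $\sup_{K_j'}Z\lesssim a_j+\mu(\operatorname{int}K_j)$. Lemma \ref{lem:fan} and Proposition \ref{pro:fan} then yield
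\[
\int_{K_j'}|u-v|\ud x\leqslant C\big(a_j+\mu(\operatorname{int}K_j)\big).
\]
The sum over $j$ is at most $C\cA$.

\smallskip\noindent\textbf{Step 2. The remaining intervals.}
Let $\mathcal N$ be the union of the intervals $(n,n+1)$ not used in Step 1. If $Ta_j\geqslant1$, then $|\mathcal N\cap K_j|\leqslant2$. If $Ta_j<1$, then $\dot J\leqslant a_jJ$ gives $|K_j|\leqslant\mathrm e$. Lemma \ref{lem:app}(1) and \eqref{Zcell} therefore imply
\[
\int_{\mathcal N}|u-v|\ud x\lesssim\int_{\mathcal N}Z\ud x+\mu(\R)\leqslant \mathrm e\,\cA+2\mu(\R)\lesssim\cA .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $\mathfrak m(\ell)<\infty$. Let $I_j=((j-1)\ell,(j+2)\ell)$. Subtracting from $u_0$ its mean on $I_j$, we find, for $x\in(j\ell,(j+1)\ell)$,
\[
|\partial_x(\varphi_\ell*u_0)(x)|\leqslant\frac{\norm{\varphi'}_{L^\infty}}{\ell^3}\int_{I_j}\int_{|z|\leqslant3\ell}|u_0(y+z)-u_0(y)|\ud z\ud y .
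\]
Since $\mathfrak m(3\ell)\leqslant3\mathfrak m(\ell)$, the datum $\varphi_\ell*u_0$ satisfies
\[
\ell\cA_\ell\leqslant54\norm{\varphi'}_{L^\infty}\mathfrak m(\ell),\qquad B_\ell\leqslant(1+\norm{\varphi'}_{L^1})\norm{u_0}_{L^\infty}.
\]
Moreover, $\norm{\cS_t(\varphi_\ell*u_0)-\cS_tu_0}_{L^1}\leqslant\mathfrak m(\ell)$. Theorem \ref{thm:gen} gives the case $p=1$ and a uniform $L^\infty$ bound. The other cases follow by interpolation.
\end{proof}

\begin{proof}[Proof of \eqref{A1} and of Theorem \ref{thm:A}(1), (2)]
In the normalized variables, put $t_k=2^{-k}t$. By $L^1$ contraction,
\[
\norm{v(t)-\cS_tu_0}_{L^1}\leqslant\sum_{k=0}^{n-1}\norm{v(t_k)-\cS_{t_k/2}v(t_k/2)}_{L^1}+\norm{v(t_n)-\cS_{t_n}u_0}_{L^1}.
\]
The sum is $\lesssim tE$ by Proposition \ref{pro:step}. The last term tends to zero by \eqref{crude}. Undoing the normalization gives \eqref{A1}.

For $t\leqslant T$, this estimate and Lemma \ref{lem:S} give
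\[
|v(t,x)|\leqslant\int_x^{x+1}(|v|+|q|)\ud y\leqslant\norm{u_0}_{L^\infty}+CTE+\frac1{2T}.
\]
In the original variables, the right-hand side is $\norm{u_0}_{L^\infty}+Cc_2T\norm{u_0'}_{L^2}^2+\ell/(2c_2T)$. This is bounded for $\ell\leqslant1$, and (1) follows by interpolation.

Let $u_0$ have compact support. By the preceding bound and Lemma \ref{lem:plus}, $\partial_xu^\ell(1)\leqslant0$ outside a bounded interval that is independent of $\ell\leqslant1$. Also $\partial_xu^\ell(1)\leqslant2/c_1$. The quantities $\cA_\ell$ and $B_\ell$ of the datum $u^\ell(1)$ are thus bounded uniformly in $\ell$. For $t\geqslant1$, Theorem \ref{thm:gen} and \eqref{A1} give a uniform $L^\infty$ bound and
\[
\norm{u^\ell(t)-u(t)}_{L^1}\leqslant\norm{u^\ell(t)-\cS_{t-1}u^\ell(1)}_{L^1}+\norm{u^\ell(1)-u(1)}_{L^1}\leqslant C\ell .
\]
This proves (2).
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
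We use the original variables and assume, after a Galilean change, that $f(0)=f'(0)=0$. Constants may depend on $f$, $u_0$ and $T$, but not on $\ell$.

\smallskip\noindent\textbf{Step 1. Shocks.}
For every $t>T_*$, the function $u(t)$ has a jump. This is classical (compare \cite[Section 2]{G26}). Otherwise $y(x)=x-tf'(u(t,x))$ would be continuous, nondecreasing and onto, and minimality in \eqref{HL} would give $u(t,x)=u_0(y(x))$. The map $y\mapsto y+tf'(u_0(y))$ would then be nondecreasing, a contradiction.

Fix $T_1\in(T_*,T)$. For some integer $n$, the set $\mathcal T$ of times $t\in(T_1,T)$ at which $u(t)$ has a jump of size at least $1/n$ in $[-n,n]$ has positive outer measure.

\smallskip\noindent\textbf{Step 2. The width of the regularized shock.}
The function $Z=\int_0^T(\ell^2P^\ell+f(u^\ell)-f(u))\ud t$ is integrable on $\R$ and has derivative $(u-u^\ell)(T)$. By \eqref{A1}, $\sup|Z|\leqslant C\ell$. Let $I=[-n-1,n+1]$. The kernel of $P^\ell$ and Theorem \ref{thm:A}(1) give
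\[
\frac{c_1}8\,\ell^2\int_0^T\!\!\int_I(\partial_xu^\ell)^2\leqslant\int_0^T\!\!\int_I\ell^2P^\ell\leqslant\int_IZ+\int_0^T\norm{f(u)-f(u^\ell)}_{L^1}\ud t\leqslant C\ell .
\]
By Chebyshev's inequality there is $t\in\mathcal T$, depending on $\ell$, with $\int_I(\partial_xu^\ell(t))^2\ud x\leqslant C'/\ell$. Let $x_0\in[-n,n]$ be the position of a jump of size at least $1/n$ at that time. For $0<z<\varepsilon\ell$ with $\varepsilon\leqslant1$,
\[
|u^\ell(t,x_0-z)-u^\ell(t,x_0+z)|\leqslant\sqrt{2\varepsilon C'},\qquad
u(t,x_0-z)-u(t,x_0+z)\geqslant\frac1n-\frac{2\varepsilon}{c_1T_1}.
\]
For small $\varepsilon$, independent of $\ell$, it follows that $|u-u^\ell|\geqslant1/(4n)$ at one of the points $x_0\pm z$. Hence $\norm{u(t)-u^\ell(t)}_{L^p}\geqslant(\varepsilon\ell)^{1/p}/(4n)\geqslant\varepsilon\ell^{1/p}/(4n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ex}]
We use the normalization of Section \ref{sec:unif}. Let $\theta=1/n$. Let $\psi$ be the continuous function supported in $[0,1]$, affine on $[0,\theta]$ and on $[\theta,1]$, with $\psi(\theta)=\theta$. Set
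\[
u_0^n=\sum_{k=1}^n\psi(\cdot-kD),\qquad t_n=\delta\sqrt n,
\]
where $D\geqslant2$ is large and $\delta>0$ is small, both depending only on $c$, and $n$ is large. The stated bounds on $u_0^n$ are immediate. Below, $C$ is an absolute constant.

\smallskip\noindent\textbf{Step 1. Size of $P$.}
Let $b(t)=\int_0^t\norm{P(s)}_{L^\infty}\ud s$. Consider the times $t\leqslant t_n$ at which $b(t)\leqslant\sqrt\theta$. By \eqref{vdot}, $|v|\leqslant\theta+b$, so characteristics move by at most $2\delta$.

For labels outside the ramps $[kD,kD+\theta]$, we have $-2\theta\leqslant Q(0)\leqslant0$ and $|Q(t)|\leqslant2\theta+b(t)+\half\int_0^tQ^2\ud s$. Since $t(2\theta+b)\leqslant3\delta$, a continuity argument gives $|Q|\leqslant2(2\theta+b)$.

For labels in a ramp, put $y=\sqrt J$ and $g=Q\sqrt J$. By \eqref{ric},
\[
\dot y=\half hg,\qquad\dot g=-Py,\qquad y(0)=g(0)=1 .
\]
Hence $g\leqslant1$, $y\leqslant1+t/2$ and $g\geqslant1-b(1+t/2)\geqslant\half$. In particular $J$ increases, and $t^*$ is not reached. The image of the $k$-th ramp lies within distance $1$ of $kD$, and the integral of $q^2$ over it equals $\int g^2\ud\xi\in[\theta/4,\theta]$. Consequently,
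\begin{equation}\label{Pex}
P(t,kD)\geqslant\frac{c\,\theta}{16\mathrm e},\qquad P(t,x)\leqslant C\theta\sum_{k=1}^n\mathrm e^{-|x-kD|}+C(\theta^2+b^2).
\end{equation}
Thus $b'\leqslant C\theta$ and $b\leqslant C\delta\sqrt\theta<\sqrt\theta$. By continuity, all these bounds hold on $[0,t_n]$.

\smallskip\noindent\textbf{Step 2. Oscillation of $Z$.}
Take $t_0=0$ in \eqref{Z}. We have $|f(v)|+|f(u)|\leqslant(\theta+b)^2\leqslant C\theta(\theta+\delta^2)$. With \eqref{Pex}, this gives, for $1\leqslant k\leqslant n$,
\[
Z(t_n,kD)-Z(t_n,kD+D/2)\geqslant t_n\theta\Big(\frac c{16\mathrm e}-C\mathrm e^{-D/2}-C\theta-C\delta^2\Big)\geqslant\frac c{50}\,t_n\theta .
\]
Summing over $k$, we obtain $\norm{u(t_n)-v(t_n)}_{L^1}=\norm{\partial_xZ(t_n)}_{L^1}\geqslant c\,t_n/50$.
\end{proof}

\appendix
\section{Elementary inequalities}

\begin{lem}\label{lem:app}
Let $I$ be an open interval with $1\leqslant|I|\leqslant3$, let $I^*$ be its $1$-neighborhood, and let $Z$ be a Lipschitz function.
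\begin{enumerate}
\item If $Z'\in BV(I)$, then $\norm Z_{L^\infty(I)}+\norm{Z'}_{L^1(I)}\lesssim\norm Z_{L^1(I)}+|Z''|(I)$.
\item If $Z''\leqslant\nu$ on $I^*$ with $0\leqslant\nu\in L^1(I^*)$, then $\norm{Z'}_{L^1(I)}\lesssim\norm Z_{L^1(I^*)}+\norm\nu_{L^1(I^*)}$.
\item Let $\phi$ be locally absolutely continuous on an interval, bounded or not. If $|\phi|\leqslant B$ in the limit at both ends and almost everywhere on $\{\phi'>0\}$, then $|\phi|\leqslant B$ everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first and the last third of $I$ each contain a point where $|Z|\leqslant3\norm Z_{L^1(I)}$. The mean of $Z'$ between these points has modulus at most $18\norm Z_{L^1(I)}$, and $Z'$ differs from it by at most $|Z''|(I)$. This bounds $Z'$ on $I$, and then $Z$.

(2) Let $0\leqslant\chi\leqslant1$ be a smooth cutoff supported in $I^*$ and equal to $1$ on $I$, with $|\chi''|\lesssim1$. Since $|Z''|\leqslant2\nu-Z''$ as measures, $|Z''|(I)\leqslant\int(2\chi\nu-\chi''Z)\ud x$. Now apply (1).

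(3) The function $(\phi-B)_+$ is nonincreasing and vanishes at the left end. The function $(\phi+B)_-$ is nondecreasing and vanishes at the right end.
\end{proof}

\end{document}
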